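\documentclass[12pt]{amsart}

\usepackage{fullpage,amssymb,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Cayley hypergraph expanders and random tensors]{Cayley hypergraph expanders of logarithmic degree and lower bounds for sums of random tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in every Abelian group of order~$n$, a random Cayley hypergraph with $O(\log n)$ generators has a constant spectral gap.
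The order $\log n$ is optimal, and earlier bounds were polynomial in~$n$.
The proof shows that the only obstructions, beyond those visible in graphs, are linear relations in characteristic two.
We also show that the matrix Hoeffding bound is false for tensors: for $4$-linear forms on Euclidean space, its factor $\log n$ must be replaced by at least $\log n\log\log n$.
Finally, we prove a converse to the Expander Mixing Lemma for Cayley hypergraphs over arbitrary groups, with the optimal exponent.
The last result answers a question of Bri\"et and Rao, and the first two are partial answers to their other questions.
\end{abstract}

\section{Introduction}

Throughout, $\Gamma$ is a finite group and $\E$ denotes a uniform average.
For $f:\Gamma\to\R$ we write $\|f\|_p=(\E|f|^p)^{1/p}$.
The Euclidean norm of a vector~$x$ is~$|x|$, and $\epsilon_1,\epsilon_2,\dots$ are independent uniform signs.

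\subsection{Cayley hypergraphs.}
By the Alon--Roichman Theorem~\cite{AR}, $O(\log n)$ random elements of any group of order~$n$ generate an expander.
Bri\"et and Rao~\cite{BR} asked what remains of this for hypergraphs.
We use their definitions, in the case where all of their exponents~$q_j$ equal~$1$.

A multiset $S\subseteq\Gamma^t$ of \emph{generators} defines the $t$-uniform hypergraph $\cay(\Gamma,S)$, with an edge $\{xa_1,\dots,xa_t\}$ for each $x\in\Gamma$ and $a\in S$.
Its normalized adjacency form, divided by~$|\Gamma|$, is
\[
\Lambda_S(f_1,\dots,f_t)=\E_{a\in S}\,\E_{\sigma}\,\E_{x\in\Gamma}\prod_{j=1}^t f_j(xa_{\sigma(j)}),
\]
where $\sigma$ runs over the permutations of~$[t]$.
Expansion of $H=\cay(\Gamma,S)$ relative to $K=\cay(\Gamma,S_0)$ is measured by
\[
\lambda_K(H)=\sup\big\{|(\Lambda_S-\Lambda_{S_0})(f_1,\dots,f_t)| : \|f_1\|_t,\dots,\|f_t\|_t\le1\big\}.
\]
We write $\lambda(H)$ when $K$ is complete, that is, when $S_0=\Gamma^t$ and so $\Lambda_{S_0}(f_1,\dots,f_t)=\prod_j\E f_j$.
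We also use
\[
\mu(H)=\sup\big\{\Lambda_S(f_1,\dots,f_t) : \|f_1\|_t,\dots,\|f_t\|_t\le1,\ \E f_1=0\big\}.
\]
For $t=2$, both $\lambda(H)$ and $\mu(H)$ equal the largest absolute value of a nontrivial eigenvalue.
A \emph{spectral gap} is an upper bound $1-\delta$ on one of these parameters, with $\delta>0$ independent of~$\Gamma$.

\subsection{Random generators.}
It is proved in~\cite{BR} that $n^{1-1/t+o(1)}$ random generators of~$K$ give $\lambda_K(H)\le\eps$, for any fixed~$\eps>0$.
For bounded test functions, the exponent has since been lowered to $1-2/t$.
This is due to Bri\"et and Gopi~\cite{BG} for even~$t$.
For odd~$t$ it follows from the lower bounds for locally decodable codes in~\cite{AGKM,BHKL,JM} and the reduction in~\cite{BDG}.
The case of arithmetic progressions is studied in~\cite{BC,Da}, also with polynomial bounds.
The first open problem of~\cite{BR} is to find the degree needed for spectral expansion, and the possibility is raised there that it exceeds every power of~$\log n$.

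\subsection{Sums of random tensors.}
For a $t$-linear form~$A$ on~$\R^n$, let $\|A\|$ be the maximum of $A(x_1,\dots,x_t)$ over Euclidean unit vectors.
For $t=2$ and forms of norm at most~$1$, an inequality of Tomczak-Jaegermann~\cite{TJ} gives
\begin{equation}\label{eq:matrix}
\E\Big\|\frac1k\sum_{i=1}^k\epsilon_iA_i\Big\|\le C\sqrt{\frac{\log n}{k}}.
\end{equation}
This is the estimate behind the matrix Hoeffding bound, and hence behind one proof of the Alon--Roichman Theorem.
For $t\ge3$, Bandeira, Gopi, Jiang, Lucca and Rothvoss~\cite{BGJLR} proved a version with a power of~$n$ in place of~$\log n$.
It is conjectured that a power of~$\log n$ suffices~\cite[Conjecture~16]{R101}.

For the $\ell_p$ norms with $p\ge t$, locally decodable codes give lower bounds~\cite{BNR}, but these do not apply to the Euclidean norm.
The dual of the Euclidean norm was recently shown to have no finite cotype~\cite{Cot}.
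To our knowledge, it was still possible that~\eqref{eq:matrix} holds for every~$t$, with $C$ depending on~$t$.

\subsection{Discrepancy.}
Let $\disc_K(H)$ be the maximum of $|(\Lambda_S-\Lambda_{S_0})(1_{T_1},\dots,1_{T_t})|$ over sets $T_1,\dots,T_t\subseteq\Gamma$.
The Expander Mixing Lemma gives $\disc_K(H)\le\lambda_K(H)$.
For Cayley graphs, a converse was proved by Kohayakawa, R\"odl and Schacht~\cite{KRS} in the Abelian case, and by Conlon and Zhao~\cite{CZ} in general, with a linear bound.
The question for Cayley hypergraphs is posed in~\cite{BR}.

\section{Our results}

\subsection{Spectral gaps at logarithmic degree.}
Our first result is an Alon--Roichman theorem for hypergraphs over Abelian groups, which we write additively.

\begin{theorem}\label{thm:main}
For every $t\ge3$ there are $C,\delta>0$ with the following property.
Let $\Gamma$ be an Abelian group of order $n\ge2$, let $S$ consist of $k\ge C\log n$ independent uniform elements of~$\Gamma^t$, and let $H=\cay(\Gamma,S)$.
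With probability at least $1-1/n$ we have $\mu(H)\le1-\delta$ and, if $t=3$, also $\lambda(H)\le1-\delta$.
\end{theorem}

The order $\log n$ is needed.
If $\Gamma=\F_2^m$ and $k(t-1)<m$, some nontrivial character~$\chi$ is trivial on all differences $a_j-a_1$ with $a\in S$, and then $\Lambda_S(\chi,\chi,1,\dots,1)=1$.

We derive Theorem~\ref{thm:main} from a deterministic inverse theorem.
Its hypothesis says that the graphs obtained from pairs of coordinates are expanders.

\begin{definition}
A multiset $S\subseteq\Gamma^t$ is \emph{$\eta$-mixing} if $|\E_{a\in S}\chi(a_j-a_l)|\le\eta$ for all $j\ne l$ and all nontrivial complex characters~$\chi$ of~$\Gamma$.
\end{definition}

\begin{theorem}\label{thm:inverse}
For every $t\ge3$ there are $\eta,\delta>0$ with the following property.
Let $\Gamma$ be Abelian, let $S\subseteq\Gamma^t$ be $\eta$-mixing and let $H=\cay(\Gamma,S)$.
Suppose that $\mu(H)>1-\delta$, or that $t=3$ and $\lambda(H)>1-\delta$.
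Then at least three quarters of the generators $a\in S$ satisfy one fixed relation of one of the following forms:
\begin{enumerate}
\item $\chi(a_1)+\dots+\chi(a_t)=0$, for a nontrivial homomorphism $\chi:\Gamma\to\overline{\F}_2^{\,\times}$;
\item $h(a_1+\dots+a_t)=c$, for a nonzero homomorphism $h:\Gamma\to\F_2$ and some $c\in\F_2$.
\end{enumerate}
\end{theorem}

Here $\overline{\F}_2$ is the algebraic closure of~$\F_2$.
The gain is that there are only $O(n)$ such relations, against exponentially many test functions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Hoeffding's inequality and the union bound, $S$ fails to be $\eta$-mixing with probability at most $4t^2ne^{-k\eta^2/4}$.
There are at most $n$ relations of the first form and at most $2n$ of the second.
A uniform $a\in\Gamma^t$ satisfies a given one with probability at most~$1/2$, because $\chi(a_1)$, respectively $h(a_1)$, is uniform on a group with at least two elements and independent of $a_2,\dots,a_t$.
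So the probability that some relation holds for three quarters of~$S$ is at most $3ne^{-k/8}$.
For large~$C$ the two bounds sum to at most~$1/n$, and Theorem~\ref{thm:inverse} applies.
\end{proof}

\begin{remark}[Relations of the first form occur]
Let $q\ge4$ be a power of~$2$, let $\Gamma=\F_q^\times$, and let $S=\{(1,a,1+a):a\ne0,1\}$.
Each ratio of two coordinates is uniform on $\Gamma\smallsetminus\{1\}$, so $S$ is $\frac1{q-2}$-mixing.
Yet $f(x)=(-1)^{\tr x}$ has mean $-\frac1{q-1}$ and satisfies $\Lambda_S(f,f,f)=1$.
Thus even nearly perfect expansion of the underlying graphs does not give a gap.
This is a finite analogue of Ledrappier's example~\cite{Le}.
\end{remark}

\subsection{The matrix Hoeffding bound fails for tensors.}
Write $\log^{(i)}$ for the $i$-fold iterated logarithm.

\begin{theorem}\label{thm:tensor}
For all integers $s\ge1$ and $t\ge2^s$ there is a $c>0$ such that, for all large~$n$, there are $t$-linear forms $A_1,\dots,A_k$ on~$\R^n$ of norm at most~$1$ with
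\[
k\ge c\prod_{i=1}^s\log^{(i)}n
\qquad\text{and}\qquad
\E\Big\|\frac1k\sum_{i=1}^k\epsilon_iA_i\Big\|\ge c.
\]
\end{theorem}

So~\eqref{eq:matrix} is false for every $t\ge4$, and the type-$2$ constant of the norm is at least of order $\sqrt{\log n\log\log n}$.
The average in the theorem has norm at most~$1$, so its norm exceeds~$c/2$ with probability at least~$c/2$.
Hence a Hoeffding-type tail bound $C\exp(-k\eps^2/\sigma^2)$ for $4$-linear forms requires $\sigma^2=\Omega(\log n\log\log n)$.

\subsection{A converse to the Expander Mixing Lemma.}

\begin{theorem}\label{thm:converse}
For every $t\ge3$ there is a $C>0$ with the following property.
If $H$ and $K$ are $t$-uniform Cayley hypergraphs over a finite group and $\disc_K(H)\le\eps\le1/2$, then
\[
\lambda_K(H)\le C\eps^{2/t}\log^{t+1}(1/\eps).
\]
The exponent $2/t$ cannot be increased, even when the group is Abelian and $H$ is a sub-hypergraph of~$K$.
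\end{theorem}

In particular, the linear bound of~\cite{CZ} is special to graphs.

\subsection*{Open problems}
Theorems~\ref{thm:main} and~\ref{thm:tensor} fall short of complete solutions.
Theorem~\ref{thm:main} gives a fixed gap, whereas the polynomial bounds above give $\lambda_K(H)\le\eps$ for every~$\eps$, every group and every~$K$.
We do not prove that $O_\eps(\log n)$ random generators give $\lambda(H)\le\eps$, and our argument uses commutativity in an essential way.
Theorem~\ref{thm:tensor} is consistent with the conjectured polylogarithmic bound, and it leaves open whether~\eqref{eq:matrix} holds for $t=3$.

\section{Proof of Theorem~\ref{thm:inverse}}

There are three steps.
We round a near-extremal tuple of functions to an approximate solution of a linear system over~$\F_2$.
We then correct it to an exact solution.
Finally, we read off a relation from a common eigenvector of the translations.

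Characters diagonalize convolution.
So if $S$ is $\eta$-mixing and $j\ne l$, then all $f,g:\Gamma\to\R$ satisfy
\begin{align}
\big\|\E_{a\in S}\,g(\,\cdot+a_j-a_l)-\E g\big\|_2&\le\eta\|g\|_2,\label{eq:mix1}\\
\big|\E_{a\in S}\E_x\,f(x+a_j)g(x+a_l)-\E f\,\E g\big|&\le\eta\sqrt{\var f\,\var g}.\label{eq:mix2}
\end{align}
For $\phi:\Gamma\to\F_2$, $c\in\F_2$ and $a\in\Gamma^t$, define the \emph{error}
\[
e_a(\phi,c)=\Pr_x\Big[\sum_{j=1}^t\phi(x+a_j)\ne c\Big].
\]

\subsection{Rounding}

\begin{lemma}\label{lem:round}
For every $t\ge3$ and $\eps>0$ there is a $\delta_1>0$ with the following property.
Suppose that $S$ is $\frac12$-mixing, that $\|f_j\|_t\le1$ for all~$j$, and that $\Lambda_S(f_1,\dots,f_t)\ge1-\delta_1$.
Then there are $\phi:\Gamma\to\F_2$ and $c\in\F_2$ with $\|f_1-(-1)^\phi\|_t\le\eps$ and $\E_{a\in S}\,e_a(\phi,c)\le\eps$.
\end{lemma}

\begin{proof}
For $u_1,\dots,u_t\ge0$ and $j\ne l$ we have
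\[
\frac1t\sum_i u_i^t-\prod_iu_i\ge\frac1t\big(u_j^{t/2}-u_l^{t/2}\big)^2.
\]
Indeed, this is the AM--GM inequality after $u_j^t$ and $u_l^t$ are both replaced by $(u_ju_l)^{t/2}$.
Put $g_j=|f_j|^{t/2}$, take $u_i=|f_i(x+a_{\sigma(i)})|$, and average over $x,a,\sigma$.
Using~\eqref{eq:mix2}, we get
\[
t\delta_1\ge\E\big(g_j(x+a_{\sigma(j)})-g_l(x+a_{\sigma(l)})\big)^2\ge\tfrac12(\var g_j+\var g_l).
\]
By H\"older's inequality $\|f_j\|_t\ge1-\delta_1$, so $1-t\delta_1\le\E g_j^2\le1$.
It follows that $\E g_j\ge(\E g_j)^2\ge1-3t\delta_1$, and so $\E(g_j-1)^2\le6t\delta_1$.

Let $(-1)^{\phi_j}$ be the sign of~$f_j$, with the sign of~$0$ taken to be~$1$.
Since $|u-1|^{t/2}\le|u^{t/2}-1|$ for $u\ge0$, we have
\[
\|f_j-(-1)^{\phi_j}\|_t\le\rho:=(6t\delta_1)^{1/t}.
\]
Replace the $f_j$ by their signs one at a time and apply H\"older's inequality.
This shows that, with $\omega=(\delta_1+t\rho)/2$,
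\[
\Pr_{x,a,\sigma}\Big[\sum_j\phi_j(x+a_{\sigma(j)})\ne0\Big]\le\omega.
\]

Fix $j\ge2$ and let $\psi=\phi_1+\phi_j$.
Compare $\sigma$ with the permutation obtained by exchanging $\sigma(1)$ and~$\sigma(j)$.
We find that $\psi(x+a_{\sigma(1)})\ne\psi(x+a_{\sigma(j)})$ with probability at most~$2\omega$.
If $\psi=1$ on a set of density~$p$, then~\eqref{eq:mix2} shows that this probability is at least $p(1-p)$.
So $\min(p,1-p)\le4\omega$.
That is, $\phi_j=\phi_1+c_j$ outside a set of density~$4\omega$, for some $c_j\in\F_2$.

With $\phi=\phi_1$ and $c=c_2+\dots+c_t$ we obtain $\E_a\,e_a(\phi,c)\le4t\omega$.
Both $\rho$ and $\omega$ tend to~$0$ with~$\delta_1$.
\end{proof}

\subsection{Correction}

The next lemma corrects by majority vote and analyses the vote on a two-dimensional array.
This method comes from linearity and low-degree testing~\cite{BLR,RS}, where small-bias sets of directions were introduced in~\cite{BSVW}.
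Here one round of voting only shrinks the error, so we iterate, as in the decoding of expander codes~\cite{SS}.

\begin{lemma}\label{lem:correct}
Let $\eta_0=1/(16t^3)$, let $S$ be $\eta_0$-mixing and let $0\le\eps\le1/(8t^2)$.
Suppose that $e_a(\phi,c)\le\eps$ for every $a\in S$.
Then there is a $\psi:\Gamma\to\F_2$ with $\Pr_x[\psi(x)\ne\phi(x)]\le3\eps$ and $e_a(\psi,c)=0$ for every $a\in S$.
\end{lemma}

\begin{proof}
We construct a function $\phi'$ that differs from~$\phi$ on a set of density at most~$2\eps$ and satisfies $e_a(\phi',c)\le\eps/4$ for every $a\in S$.
Since $\Gamma$ is finite, repeating this step reaches error zero after finitely many rounds.
The total change is at most $2\eps(1+\frac14+\cdots)\le3\eps$.

Let $E_a(x)=c+\sum_j\phi(x+a_j)\in\F_2$.
When we average this function, we regard it as $\{0,1\}$-valued.
Summing~$\phi$ over the array $(x+a_i+b_j)_{i,j\in[t]}$ by rows and by columns gives
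\begin{equation}\label{eq:array}
\sum_{j=1}^tE_a(x+b_j)=\sum_{i=1}^tE_b(x+a_i)\qquad(x\in\Gamma,\ a,b\in S).
\end{equation}
Define the \emph{vote} of $b\in S$ at~$y$ by $v_b(y)=\phi(y)+E_b(y-b_1)$.
Let $\phi'(y)$ be a majority value of these votes.
The function $g(y)=\E_{b\in S}E_b(y-b_1)$ has mean at most~$\eps$, and $\phi'(y)\ne\phi(y)$ implies $g(y)\ge1/2$.
So $\phi'$ differs from~$\phi$ on a set of density at most~$2\eps$.

Put $\beta=1/(4t^2)$ and $P_ju(y)=\E_{b\in S}\,u(y+b_j-b_1)$.
Call a point~$y$ \emph{heavy} for~$u$ if $P_ju(y)>\beta$ for some $j\ge2$.
Suppose that $u:\Gamma\to[0,1]$ has mean at most~$\eps$.
Then $\E u\le\beta/2$ and $\|u\|_2^2\le\eps$.
By~\eqref{eq:mix1} and Chebyshev's inequality, the heavy points have density at most
\begin{equation}\label{eq:heavy}
(t-1)\frac{\eta_0^2\eps}{(\beta/2)^2}=\frac{(t-1)\eps}{4t^2}.
\end{equation}

Identity~\eqref{eq:array} at $x=y-a_1-b_1$ reads
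\[
v_a(y)+v_b(y)=\sum_{j=2}^t\big(E_a(y-a_1+b_j-b_1)+E_b(y-b_1+a_j-a_1)\big).
\]
For independent uniform $a,b\in S$, each of the two terms with index~$j$ is nonzero with probability $P_jg(y)$.
So if $y$ is not heavy for~$g$, two random votes at~$y$ disagree with probability at most~$2t\beta$.
A minority of proportion $m\le1/2$ causes disagreement with probability $2m(1-m)\ge m$.
Hence, for such~$y$,
\begin{equation}\label{eq:vote}
\Pr_b[v_b(y)\ne\phi'(y)]\le2t\beta.
\end{equation}

Now fix $a\in S$.
Let $x$ be a point that is not heavy for~$E_a$, and such that none of $x+a_1,\dots,x+a_t$ is heavy for~$g$.
By~\eqref{eq:heavy}, this excludes a set of density at most $(t+1)(t-1)\eps/(4t^2)\le\eps/4$.
Since $2t^2\beta+t\beta<1$, it follows from~\eqref{eq:vote} that some $b\in S$ satisfies both
\[
v_b(x+a_i)=\phi'(x+a_i)\quad(i\in[t])
\qquad\text{and}\qquad
E_a(x+b_j-b_1)=0\quad(j\ge2).
\]
For this~$b$, identity~\eqref{eq:array} at $x-b_1$ gives
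\[
c+\sum_{i=1}^t\phi'(x+a_i)
=E_a(x)+\sum_{i=1}^tE_b(x-b_1+a_i)
=\sum_{j=2}^tE_a(x+b_j-b_1)=0.
\]
Thus $e_a(\phi',c)\le\eps/4$.
\end{proof}

\subsection{From exact solutions to relations}

\begin{lemma}\label{lem:algebra}
Suppose that $\psi:\Gamma\to\F_2$ is nonconstant and $e_a(\psi,c)=0$ for every $a\in S$.
Then all of~$S$ satisfies one relation as in Theorem~\ref{thm:inverse}.
\end{lemma}

\begin{proof}
Let $U$ be the $\overline{\F}_2$-span of the translates of~$\psi$ and the constant function~$1$.
For each $w\in U$, the sum $\sum_jw(x+a_j)$ has a value~$c_w$ that depends neither on~$x$ nor on $a\in S$.

The translations are commuting operators on the quotient of~$U$ by the constants.
This quotient is nonzero and finite-dimensional, so they have a common eigenvector in it.
That is, there are a nonconstant $w\in U$, a homomorphism $\chi:\Gamma\to\overline{\F}_2^{\,\times}$ and a map $h:\Gamma\to\overline{\F}_2$ such that
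\[
w(x+u)=\chi(u)w(x)+h(u)\qquad(x,u\in\Gamma).
\]
For $a\in S$ we then have $\big(\sum_j\chi(a_j)\big)w(x)+\sum_jh(a_j)=c_w$ for all~$x$.
As $w$ is nonconstant, $\sum_j\chi(a_j)=0$ and $\sum_jh(a_j)=c_w$.

If $\chi$ is nontrivial, we have a relation of the first form.
Otherwise $h$ is a nonzero additive homomorphism.
Composing it with an $\F_2$-linear functional that does not vanish on its image gives a relation of the second form.
\end{proof}

\subsection{Combining the steps}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Let $\theta=\eta_0/4$ and $\eps=\theta/(8t^2)$, and take $\delta_1$ from Lemma~\ref{lem:round}.
We claim that if $\eta\le\eta_0/2$ and $\delta$ are small enough, then there are $f_1,\dots,f_t$ with
\begin{equation}\label{eq:start}
\|f_j\|_t\le1,\qquad\Lambda_S(f_1,\dots,f_t)\ge1-\delta_1,\qquad|\E f_1|\le\tfrac12.
\end{equation}
This is clear if $\mu(H)>1-\delta$.

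Suppose instead that $t=3$ and $|\Lambda_S(f_1,f_2,f_3)-m_1m_2m_3|>1-\delta$, where $\|f_j\|_3\le1$ and $m_j=\E f_j$.
Put $g_j=f_j-m_j$, so that $\|g_j\|_3\le2$ and $\|g_j\|_2^2\le1-m_j^2$.
We have
\[
\Lambda_S(f_1,f_2,f_3)=\Lambda_S(g_1,g_2,f_3)+m_1\Lambda_S(1,f_2,f_3)+m_2\Lambda_S(g_1,1,f_3).
\]
By~\eqref{eq:mix2}, it follows that $|\Lambda_S(g_1,g_2,f_3)|\ge1-\delta-2\eta$.
On the other hand, H\"older's inequality and~\eqref{eq:mix2} give
\[
|\Lambda_S(g_1,g_2,f_3)|^{3/2}\le\Lambda_S\big(|g_1|^{3/2},|g_2|^{3/2},1\big)\le(1-m_1^2)^{3/4}+8\eta.
\]
So $m_1$ tends to~$0$ with $\delta$ and~$\eta$.
Since $|\Lambda_S(f_1,f_2,f_3)|\ge1-\delta-|m_1|$, we obtain~\eqref{eq:start}, after changing the sign of~$f_1$ if necessary.

Let $\phi$ and $c$ be given by Lemma~\ref{lem:round}.
Let $S'$ consist of those $a\in S$ with $e_a(\phi,c)\le1/(8t^2)$.
By Markov's inequality, $|S'|\ge(1-\theta)|S|\ge\frac34|S|$.
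Therefore $S'$ is $(\eta+2\theta)$-mixing, and $\eta+2\theta\le\eta_0$.
Lemma~\ref{lem:correct} gives an exact solution~$\psi$ for~$S'$ with
\[
|\E(-1)^\psi|\le\frac12+\eps+\frac6{8t^2}<1.
\]
So $\psi$ is nonconstant, and Lemma~\ref{lem:algebra} applies to~$S'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tensor}}

The idea is that a vector of dimension~$4^N$ can store an orthogonal $N\times N$ matrix, in such a way that bounded bilinear maps recover each column at full length.
Each of the $N$ columns can then serve as an argument of a smaller example.

\subsection{Storing an orthogonal matrix}

The following lemma is the standard construction of fermionic Gaussian states from anticommuting matrices.
It is closely related to Tsirelson's representation of inner products~\cite{Ts}.

\begin{lemma}\label{lem:clifford}
For every $N\ge1$ there is a bilinear map $\Phi:\R^{4^N}\times\R^{4^N}\to\R^{N\times N}$ such that $\|\Phi(x,y)\|\le|x||y|$, and such that every orthogonal matrix equals $\Phi(x,x)$ for some unit vector~$x$.
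\end{lemma}

\begin{proof}
Let
$X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.
For $a\in[N]$ put $\gamma_a=Z^{\otimes(a-1)}\otimes X\otimes I^{\otimes(N-a)}$.
These are anticommuting symmetric involutions on~$\R^{2^N}$.
So $\gamma(u)=\sum_au_a\gamma_a$ satisfies $\gamma(u)^2=|u|^2I$, and $\gamma(u)$ anticommutes with $\gamma(v)$ when $u\perp v$.
A nonempty product of distinct $\gamma_a$ has zero diagonal, and so has trace zero.

Define $\Phi$ by
\[
\langle v,\Phi(x,y)u\rangle=\big\langle x,\big(\gamma(u)\otimes\gamma(v)\big)y\big\rangle.
\]
The norm bound follows from $\|\gamma(u)\otimes\gamma(v)\|=|u||v|$.

Let $O$ be orthogonal.
The symmetric involutions $R_a=\gamma_a\otimes\gamma(Oe_a)$ commute, because both tensor factors anticommute.
So $\prod_a(I+R_a)/2$ is a projection, and expanding the product shows that its trace is $4^N/2^N>0$.
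A unit vector~$x$ in its range is fixed by every~$R_a$.
Hence $\langle Oe_a,\Phi(x,x)e_a\rangle=1$ for every~$a$.
Since $\|\Phi(x,x)\|\le1$, this forces $\Phi(x,x)e_a=Oe_a$.
\end{proof}

We also need the following fact.
If $M\in\R^{N\times N}$ has independent columns, each uniform on the unit sphere, then
\begin{equation}\label{eq:columns}
\E\|M\|\le3.
\end{equation}
Indeed, a standard Gaussian $N\times N$ matrix~$G$ satisfies $\E\|G\|\le2\sqrt N$~\cite[Theorem~II.13]{DS}.
It is distributed as $MD$, where $D$ is the diagonal matrix of its column lengths and is independent of~$M$.
Each length has mean at least $\sqrt{2N/\pi}$, so Jensen's inequality gives $\sqrt{2N/\pi}\;\E\|M\|\le2\sqrt N$.

\subsection{The recursion}

\begin{lemma}\label{lem:step}
Let $A_1,\dots,A_k$ be $t$-linear forms on~$\R^N$ of norm at most~$1$, and suppose that $\E\|\sum_i\epsilon_iA_i\|\ge\alpha k$.
Then there are $2t$-linear forms $B_{a,i}$ on~$\R^{4^N}$ of norm at most~$1$, indexed by $(a,i)\in[N]\times[k]$, such that
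\[
\E\Big\|\sum_{a,i}\epsilon_{a,i}B_{a,i}\Big\|\ge3^{-t}\alpha Nk.
\]
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_N$ be independent Haar-distributed orthogonal $N\times N$ matrices, and set
\[
B_{a,i}(x_1,y_1,\dots,x_t,y_t)=A_i\big(U_a^{\mathsf T}\Phi(x_1,y_1)e_a,\dots,U_a^{\mathsf T}\Phi(x_t,y_t)e_a\big).
\]
These forms have norm at most~$1$ by Lemma~\ref{lem:clifford}.

Fix the signs.
Every matrix of norm at most~$1$ is a convex combination of orthogonal matrices.
So Lemma~\ref{lem:clifford} and multilinearity show that, for all nonzero matrices $M_1,\dots,M_t$,
\begin{equation}\label{eq:test}
\Big\|\sum_{a,i}\epsilon_{a,i}B_{a,i}\Big\|
\ge\prod_{j=1}^t\|M_j\|^{-1}\sum_{a,i}\epsilon_{a,i}A_i\big(U_a^{\mathsf T}M_1e_a,\dots,U_a^{\mathsf T}M_te_a\big).
\end{equation}
For each~$a$, choose unit vectors $v_{a,1},\dots,v_{a,t}$, depending only on the signs, at which $\sum_i\epsilon_{a,i}A_i$ attains its norm.
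Let $M_j$ be the matrix whose $a$th column is $U_av_{a,j}$.
The last sum in~\eqref{eq:test} then equals $\sum_a\|\sum_i\epsilon_{a,i}A_i\|$.

Each $M_j$ is distributed as the matrix in~\eqref{eq:columns}.
By Jensen's inequality,
\[
\E_U\prod_{j=1}^t\|M_j\|^{-1}\ge\exp\Big(-\sum_{j=1}^t\E_U\log\|M_j\|\Big)\ge3^{-t}.
\]
Averaging over the signs gives the required bound on average over $U_1,\dots,U_N$, and hence for some choice of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
It suffices to treat $t=2^s$, since we can multiply the forms by the first coordinates of any further arguments.
We use induction on~$s$.
For $s=0$, take $k=1$ and a linear form of norm~$1$.
For the inductive step, apply Lemma~\ref{lem:step} with $N=\lfloor\log_4n\rfloor$ and pad the resulting forms with zeros.
The number of forms is multiplied by~$N$, and $\log^{(i)}N\ge\frac12\log^{(i+1)}n$ for $1\le i<s$ and large~$n$.
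The final value of~$\alpha$ is $3^{-(2^s-1)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:converse}}

Let $n=|\Gamma|$, $\Lambda=\Lambda_S-\Lambda_{S_0}$ and $L=\log(1/\eps)$.
The letter~$C$ denotes constants that depend only on~$t$.
The form~$\Lambda$ is symmetric, and it is invariant under simultaneous left translation of its arguments.
By H\"older's inequality, and by splitting into positive and negative parts,
\begin{equation}\label{eq:basic}
|\Lambda(f_1,\dots,f_t)|\le2\prod_j\|f_j\|_t
\qquad\text{and}\qquad
|\Lambda(f_1,\dots,f_t)|\le2^t\eps\prod_j\|f_j\|_\infty.
\end{equation}

\subsection{Functions with small support}

We spread sparse functions over the group by summing random translates, and then truncate, as in a standard proof of Grothendieck's inequality.

\begin{lemma}\label{lem:spread}
Let $1\ge p_1\ge\dots\ge p_t>0$.
Suppose that $|f_j|\le1$ and that the support of~$f_j$ has density at most~$p_j$.
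Then
\[
|\Lambda(f_1,\dots,f_t)|\le\min\big\{2p_t,\ C\eps L^t\sqrt{p_1p_2}\big\}.
\]
\end{lemma}

\begin{proof}
The first bound is immediate from the definition of~$\Lambda$.
For the second, let $m=\lceil1/p_2\rceil$.
Choose independently uniform elements $y_1,\dots,y_m\in\Gamma$ and, for each $r\in[m]$, a uniform sign vector $(s_{r,1},\dots,s_{r,t})$ with product~$1$.
Put $v_1=p_1/p_2$ and $v_j=1$ for $j\ge2$, and define
\[
G_j(x)=v_j^{-1/2}\sum_{r=1}^ms_{r,j}f_j(y_rx).
\]
Any $t-1$ of the signs with a given index~$r$ are independent.
So the cross terms vanish in expectation, and translation invariance gives
\[
\E\,\Lambda(G_1,\dots,G_t)=mv_1^{-1/2}\Lambda(f_1,\dots,f_t).
\]

For fixed $j$ and~$x$, the variable $G_j(x)$ is a sum of independent symmetric variables in $[-1,1]$ with total variance at most $mp_j/v_j\le2$.
As $\cosh z\le1+z^2$ on $[-1,1]$, we get $\E e^{|G_j(x)|}\le2e^2$.
Let $G_j'$ be $G_j$ truncated to the interval $[-tL,tL]$.
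Using $z^t\le t!\,e^z$ for $z\ge0$, we find
\[
\E\|G_j\|_t^t\le C\qquad\text{and}\qquad\E\|G_j-G_j'\|_t^t\le Ce^{-tL}=C\eps^t.
\]
Replace the $G_j$ by the $G_j'$ one at a time.
By~\eqref{eq:basic} and H\"older's inequality, $|\E\,\Lambda(G_1,\dots,G_t)|\le C\eps L^t$.
The lemma follows because $v_1^{1/2}/m\le\sqrt{p_1p_2}$.
\end{proof}

\subsection{Summing over scales}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $\|f_j\|_t\le1$, and rank the points of~$\Gamma$ by decreasing value of~$|f_j|$.
For $0\le l\le\log_2n$, let $f_{j,l}$ be the restriction of~$f_j$ to the points with rank in $[2^l,2^{l+1})$.
Put $w_{j,l}=\|f_{j,l}\|_\infty(2^l/n)^{1/t}$.
On the points with rank in $(2^{l-1},2^l]$ we have $|f_j|\ge\|f_{j,l}\|_\infty$, and so $\sum_lw_{j,l}^t\le2$.

Given ${\bf l}=(l_1,\dots,l_t)$, let $p_1\ge\dots\ge p_t$ be the numbers $2^{l_j}/n$ in decreasing order.
Lemma~\ref{lem:spread} gives
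\[
|\Lambda(f_{1,l_1},\dots,f_{t,l_t})|\le\kappa({\bf l})\prod_jw_{j,l_j},
\qquad
\kappa({\bf l})=\frac{\min\{2p_t,\ C\eps L^t\sqrt{p_1p_2}\}}{(p_1\cdots p_t)^{1/t}}.
\]
Bounding the minimum by the geometric mean with weights $1-2/t$ and~$2/t$ gives $\kappa({\bf l})\le C\eps^{2/t}L^2$.
Bounding it by its first entry gives $\kappa({\bf l})\le2\cdot2^{-\rho/t}$, where $\rho=\max_jl_j-\min_jl_j$.

Group the tuples~${\bf l}$ according to the differences $(l_2-l_1,\dots,l_t-l_1)$.
Within a group, the products $\prod_jw_{j,l_j}$ sum to at most~$2$, by H\"older's inequality.
At most $(2\rho+1)^{t-1}$ groups have a given value of~$\rho$, and the same bound holds for the number of groups with value at most~$\rho$.
Splitting at $R=\lceil4\log_2(1/\eps)\rceil$, we conclude that
\[
|\Lambda(f_1,\dots,f_t)|\le CR^{t-1}\eps^{2/t}L^2+C\sum_{\rho>R}(2\rho+1)^{t-1}2^{-\rho/t}\le C\eps^{2/t}L^{t+1}.
\]

It remains to show that the exponent is optimal.
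Take $\Gamma=\F_2^{2m}$ and $Q(a)=a_1a_2+\dots+a_{2m-1}a_{2m}$.
Let $S_0$ consist of all tuples $(a,0,\dots,0)$ with $a\in\Gamma$, and let $S$ consist of those with $Q(a)=0$.
Then $\Lambda$ is the symmetrization of
\[
\E_{x,a}\,\nu(a)f_1(x+a)f_2(x)\cdots f_t(x),
\qquad
\nu=\frac{(-1)^Q-n^{-1/2}}{1+n^{-1/2}}.
\]
All Fourier coefficients of~$\nu$ have modulus at most~$n^{-1/2}$, so $\disc_K(H)\le n^{-1/2}$.

Now take $f_1=(-1)^Q$ and $f_2=\dots=f_t=n^{1/t}1_{\{0\}}$.
The permutations that evaluate~$f_1$ at $x+a$ contribute $\frac1tn^{-1/t}(1-n^{-1/2})$.
The remaining permutations see only $x=a=0$, and their contribution is nonnegative.
Hence $\lambda_K(H)\ge n^{-1/t}/(2t)$, which equals $\eps^{2/t}/(2t)$ for $\eps=n^{-1/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} N.~Alon and Y.~Roichman. Random Cayley graphs and expanders. \emph{Random Structures Algorithms} 5 (1994), 271--284.

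\bibitem{AGKM} O.~Alrabiah, V.~Guruswami, P.~K. Kothari and P.~Manohar. A near-cubic lower bound for 3-query locally decodable codes from semirandom CSP refutation. \emph{STOC} 2023.

\bibitem{R101} A.~S. Bandeira, D.~Dmitriev, K.~Lucca, P.~Nizi\'c-Nikolac and A.~R\"odder. Randomstrasse101: Open problems of 2025. arXiv:2603.29571.

\bibitem{BGJLR} A.~S. Bandeira, S.~Gopi, H.~Jiang, K.~Lucca and T.~Rothvoss. A geometric perspective on the injective norm of sums of random tensors. arXiv:2411.10633.

\bibitem{BHKL} A.~Basu, J.-T. Hsieh, P.~K. Kothari and A.~D. Lin. Improved lower bounds for all odd-query locally decodable codes. \emph{FOCS} 2025.

\bibitem{BSVW} E.~Ben-Sasson, M.~Sudan, S.~Vadhan and A.~Wigderson. Randomness-efficient low degree tests and short PCPs via epsilon-biased sets. \emph{STOC} 2003.

\bibitem{BLR} M.~Blum, M.~Luby and R.~Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. System Sci.} 47 (1993), 549--595.

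\bibitem{BC} J.~Bri\"et and D.~Castro-Silva. On the threshold for Szemer\'edi's theorem with random differences. arXiv:2304.03234.

\bibitem{BDG} J.~Bri\"et, Z.~Dvir and S.~Gopi. Outlaw distributions and locally decodable codes. \emph{Theory Comput.} 15 (2019).

\bibitem{BG} J.~Bri\"et and S.~Gopi. Gaussian width bounds with applications to arithmetic progressions in random settings. \emph{Int. Math. Res. Not.} (2020).

\bibitem{BNR} J.~Bri\"et, A.~Naor and O.~Regev. Locally decodable codes and the failure of cotype for projective tensor products. arXiv:1208.0539.

\bibitem{BR} J.~Bri\"et and S.~Rao. Arithmetic expanders and deviation bounds for sums of random tensors. arXiv preprint, October 2016.

\bibitem{CZ} D.~Conlon and Y.~Zhao. Quasirandom Cayley graphs. \emph{Discrete Anal.} 2017:6.

\bibitem{Cot} Cotype of triple projective tensor products of Hilbert spaces. Preprint, arXiv:2612.23743.

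\bibitem{Da} G.~Dahia. Szemer\'edi's theorem with random differences and arithmetic Kakeya. arXiv:2610.18859.

\bibitem{DS} K.~R. Davidson and S.~J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I, 2001.

\bibitem{JM} O.~Janzer and P.~Manohar. A $k^{q/(q-2)}$ lower bound for odd query locally decodable codes from bipartite Kikuchi graphs. \emph{FOCS} 2025.

\bibitem{KRS} Y.~Kohayakawa, V.~R\"odl and M.~Schacht. Discrepancy and eigenvalues of Cayley graphs. \emph{Czechoslovak Math. J.} 66 (2016).

\bibitem{Le} F.~Ledrappier. Un champ markovien peut \^etre d'entropie nulle et m\'elangeant. \emph{C. R. Acad. Sci. Paris} 287 (1978).

\bibitem{RS} R.~Rubinfeld and M.~Sudan. Robust characterizations of polynomials with applications to program testing. \emph{SIAM J. Comput.} 25 (1996), 252--271.

\bibitem{SS} M.~Sipser and D.~A. Spielman. Expander codes. \emph{IEEE Trans. Inform. Theory} 42 (1996), 1710--1722.

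\bibitem{TJ} N.~Tomczak-Jaegermann. The moduli of smoothness and convexity and the Rademacher averages of trace classes $S_p$. \emph{Studia Math.} 50 (1974), 163--182.

\bibitem{Ts} B.~S. Tsirelson. Quantum analogues of the Bell inequalities. The case of two spatially separated domains. \emph{J. Soviet Math.} 36 (1987), 557--570.

\end{thebibliography}

\end{document}
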